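\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rb}{\bar{\mathcal{R}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{\bf Return probabilities on trees with an infinite spine\\ and arbitrary independent outgrowths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the mean generating function of the return probabilities on a tree with a unique infinite spine and independent, identically distributed outgrowths. No assumption is made on the law of the outgrowths. This gives a general formula for the spectral dimension, and the exact range of values compatible with given tail exponents for the size and the height of an outgrowth. Under the hypotheses of Stef\'ansson and Zohren we find the order of all moments of the return probability and prove a law of the iterated logarithm for it. There are two applications. For Galton--Watson trees conditioned to survive we obtain an explicit two-sided estimate valid for every critical offspring distribution. For the attachment and grafting model we prove the height bound conjectured by Stef\'ansson and Zohren, which settles its Hausdorff and spectral dimension, and we disprove the precise asymptotics which they expected.
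\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Many models of large random trees have a local limit which consists of one infinite path, the \emph{spine}, with independent and identically distributed (i.i.d.) finite \emph{outgrowths} attached to it. This happens for critical Galton--Watson trees \cite{Kesten,Janson} and for a large class of Markov branching trees \cite{St,Pagnard}. Diffusion on such a tree is described by the probability $p(t)$ that a simple random walk started at the root is found there at time $t$. The \emph{spectral dimension} $d_s$ is the exponent in
\begin{equation}
p(2t)\approx t^{-d_s/2},\qquad\text{or in}\qquad Q(x)=\sum_{t\ge0}p(2t)(1-x)^t\approx x^{-1+d_s/2}.
\end{equation}

Stef\'ansson and Zohren \cite{SZ}, building on Durhuus, Jonsson and Wheater \cite{DJW07}, bounded $d_s$ from below by the growth of balls and from above by the growth of hulls. Their main result for i.i.d.\ outgrowths is \cite[Theorem 5]{SZ}. Let $|\A|$ and $h(\A)$ be the size and the height of an outgrowth. If
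\begin{equation}\label{SZhyp}
\avg{z^{|\A|}}=1-(1-z)^\alpha l(1-z)\qquad\text{and}\qquad \nu(h(\A)\ge n)\le \frac{c_0}{n},
\end{equation}
with $\alpha\in(0,1)$ and $l$ slowly varying at zero, then almost surely the Hausdorff dimension is $d_h=1/\alpha$ and the spectral dimension, defined through $Q$, is $d_s=2/(1+\alpha)$. Other results concern particular families, such as combs \cite{DJW06}, Galton--Watson trees \cite{BK,FK,CK}, and looptrees and decorated trees \cite{BS,Archer}. Ben Arous, Cabezas, \v Cern\'y and Royfman \cite{BCCR} regard outgrowths as traps and classify the scaling limits of the walk projected to the spine.

In this article we remove both hypotheses in \eqref{SZhyp}. We measure an outgrowth by its \emph{absorption} $K_\A(x)$, defined in \eqref{Kdef}, in place of its volume. Let $\R(x)$ be the solution of
\begin{equation}\label{Rintro}
\R\,\avg{1-e^{-\R K_\A(x)}}=1,
\end{equation}
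an equation which involves only one finite outgrowth. Theorem \ref{thm:main} states that, for every law of the outgrowths and every $x\in(0,1)$,
\begin{equation}
\tfrac18\,\R(x)\le\avg{Q(x)}\le 6\,\R(x),
\end{equation}
and gives universal tail bounds for $Q/\R$. In particular the quenched and annealed spectral dimensions always agree. If the size has tail exponent $\alpha$ and the height has tail exponent at least $\beta\in[\alpha,1]$, we deduce in Theorem \ref{thm:range} that
\begin{equation}\label{rangeintro}
2-\frac{\alpha(1+\beta)}{\alpha+\beta}\le d_s\le\frac{2}{1+\alpha},
\end{equation}
and that every value in this interval occurs. The formula of \cite{SZ} is the case $\beta=1$, and no smaller height exponent implies it.

We also strengthen the conclusion when \eqref{SZhyp} does hold. If, for instance, $l$ has a positive finite limit, Theorem \ref{thm:lil} shows that $\avg{p(2t)^k}$ is of order $t^{-k/(1+\alpha)}$ for all $k>0$, and that almost surely
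\begin{equation}\label{lilintro}
0<\limsup_{t\to\infty}\frac{t^{1/(1+\alpha)}\,p(2t)}{(\log\log t)^{(1-\alpha)/(1+\alpha)}}<\infty .
\end{equation}
A law of this form is known for two processes on the line, the Fontes--Isopi--Newman diffusion \cite{CHK} and the Bouchaud trap model \cite{ACK}. Fluctuations of $p(2t)$ are known to occur on critical trees \cite{BK,CK}, and general criteria for them were recently given in \cite{FHK}. To our knowledge the exact order of the upper envelope had not been identified for these trees.

The remaining sections treat the two models considered in \cite{SZ}. In Section \ref{s:gw} we solve \eqref{Rintro}, up to absolute constants, for every critical Galton--Watson tree conditioned to survive. The most general earlier results known to us, those of Croydon and Kumagai \cite{CK}, require attraction to a stable law of index in $(1,2]$. Within that class we prove the annealed estimate for $p(2t)$ which they left open. In Section \ref{s:ag} we prove the conjecture of \cite[Section 5]{SZ} that the attachment and grafting model satisfies the height bound in \eqref{SZhyp} for all parameters. We also show that the stronger prediction made there, $\nu(h(\A)\ge n)\sim1/(\alpha n)$, is false in general.

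\section{Absorption and spectral dimension of trees with infinite spine}\label{s:general}

\subsection{Trees, outgrowths and dimensions}

All trees are rooted and locally finite. We write $|T|$ for the number of edges of $T$, and $h(T)$ for the largest distance from its root to a vertex. A tree is \emph{planted} if its root has degree one. As in \cite{SZ}, $\Gamma_S^\infty$ is the set of planted trees with exactly one infinite non-backtracking path $r,s_1,s_2,\dots$ from the root $r$. The outgrowth $\A^i$ is the finite tree, rooted at $s_i$, which contains $s_i$ once the edges of this path are deleted. It is a union of planted trees with root $s_i$, called its \emph{branches}, and it may have none.

The ball of radius $n$ about $r$ is $\B_n$, and $d_h=\lim\log|\B_n|/\log n$. The hull $\bar\B_n$ consists of the first $n$ edges of the spine and $\A^1,\dots,\A^n$, so that $|\bar\B_n|=\sum_{i\le n}(1+|\A^i|)$. The quenched and annealed spectral dimensions are
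\begin{equation}\label{dsdef}
d_s=2+2\lim_{x\to0}\frac{\log Q(x)}{\log x},\qquad d_S=2+2\lim_{x\to0}\frac{\log\avg{Q(x)}}{\log x},
\end{equation}
when the limits exist.

Probability is denoted by $\nu$ and expectation by $\avg{\cdot}$. The letters $c,C$ stand for positive, finite, non-random constants which may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$ for small $x$ or large $t$. For regular variation we refer to \cite{BGT}. We will use Potter's bounds \cite[Theorem 1.5.6]{BGT}: if $f$ varies regularly at zero with index $a$, and $\delta>0$, then $\frac12\epsilon^{a+\delta}\le f(\epsilon x)/f(x)\le2\epsilon^{a-\delta}$ for all small $x$ and all $\epsilon\in(0,1]$.

\subsection{Random walks and the absorption of an outgrowth}

Let $x\in(0,1)$. For a planted tree $T$, let $P_T(x)$ be the generating function of the first return to the root, with weight $(1-x)^{1/2}$ per step, and put $Y_T=1-P_T$. The renewal equation reads $Q_T=1/Y_T$. If $T_1,\dots,T_k$ are the planted trees above the neighbour of the root, a decomposition into excursions from that vertex gives $P_T=(1-x)/(k+1-\sum_jP_{T_j})$, see \cite{DJW07}. Equivalently,
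\begin{equation}\label{rec}
Y_T=\Phi\Big(\sum_{j}Y_{T_j}\Big),\qquad \Phi(u)=\frac{x+u}{1+u}.
\end{equation}
The function $\Phi$ is increasing and takes values in $[x,1)$. We define the \emph{absorption} of an outgrowth $\A$ with branches $T_1,\dots,T_k$ by
\begin{equation}\label{Kdef}
K_\A(x)=x+\sum_{j}Y_{T_j}(x).
\end{equation}
Since $P_T$ is a power series in $1-x$ with non-negative coefficients, $Y_T$ is non-negative, non-decreasing and concave in $x$. Hence
\begin{equation}\label{mono}
Q(y)\le Q(x)\le\frac yx\,Q(y)\quad\text{and}\quad K_\A(x)\ge\frac xy\,K_\A(y)\qquad\text{for }0<x\le y<1.
\end{equation}

For $a,u\ge0$ let $\phi_a(u)=u/(1+au)$. These functions are increasing and subadditive, $\phi_a(u)\le u$, and $\phi_a\circ\phi_b=\phi_{a+b}$. For $u,v\ge0$ one has
\begin{equation}\label{Phi}
\Phi(u)\ge\phi_1(x+u),\qquad \Phi(u+v)\le x+u+\phi_1(v).
\end{equation}

\begin{lemma}\label{l:K}
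Let $\A_n$ be the ball of radius $n\ge0$ about the root of a finite tree $\A$. Then
\begin{equation}
\phi_n\big(x(1+|\A_n|)\big)\le K_\A(x)\le x(1+|\A|).
\end{equation}
In particular $K_\A(x)\ge\frac12\min\{x(1+|\A|),1/R\}$ for every $R>0$ with $h(\A)\le R$.
\end{lemma}

\begin{proof}
Let $\A^{(j)}$ be the tree of descendants of the $j$-th child of the root. By \eqref{rec} and \eqref{Phi},
\[
x+\sum_j\phi_1(K_{\A^{(j)}})\le K_\A\le x+\sum_jK_{\A^{(j)}} .
\]
The upper bound follows by induction on the height. The lower bound is $K_\A\ge x$ when $n=0$. It follows for all $n$ by induction, using subadditivity and $|\A_n|=\sum_j(1+|\A^{(j)}_{n-1}|)$. For the last claim take $n=h(\A)$.
\end{proof}

By the spectral theorem $p(2t)$ is non-increasing in $t$. We can therefore recover it from $Q$ with the following elementary Tauberian estimate.

\begin{lemma}\label{l:tauber}
Let $(a_t)_{t\ge0}$ be non-negative and non-increasing, and let $\hat a(x)=\sum_ta_t(1-x)^t$. For $t\ge2$ and $y\in(0,1)$,
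\begin{equation}\label{tauber}
y\,\big(\hat a(y)-e\,\hat a(1/t)\big)\le a_t\le\frac et\,\hat a(1/t).
\end{equation}
If $\hat a(x)=x^{-\theta+o(1)}$ with $\theta>0$, then $a_t=t^{\theta-1+o(1)}$.
\end{lemma}

\begin{proof}
Let $G=\sum_{s<t}a_s$. Since $(1-1/t)^{t-1}\ge1/e$, we have $ta_t\le G\le e\,\hat a(1/t)$. Also $\hat a(y)\le G+a_t/y$. This proves \eqref{tauber}. For the last claim take $y=t^{-1-\epsilon}$ with $\epsilon>0$ arbitrarily small.
\end{proof}

\subsection{Relating the generating function to the absorption}

For $\tau\in\Gamma_S^\infty$ put $M_n(x)=\sum_{i=1}^nK_{\A^i}(x)$.

\begin{proposition}\label{p:spine}
For every $\tau\in\Gamma_S^\infty$, $x\in(0,1)$ and $n\ge0$,
\begin{equation}\label{spine}
\phi_n(M_n)\le\frac1{Q_\tau}\le\frac1{n+1}+M_n .
\end{equation}
Consequently $n_*/3\le Q_\tau\le2n_*$, where $n_*=\min\{n:nM_n\ge1\}$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=0$ is $0\le Y_\tau\le1$. Let $n\ge1$, put $K=K_{\A^1}$, and let $\tau'$ be the tree planted at $s_1$ with outgrowths $\A^2,\A^3,\dots$. Then $Y_\tau=\Phi(K-x+Y_{\tau'})$. By \eqref{Phi} and the induction hypothesis for $\tau'$,
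\begin{align*}
Y_\tau&\ge\phi_1\big(K+\phi_{n-1}(M_n-K)\big)\ge\phi_1\big(\phi_{n-1}(M_n)\big)=\phi_n(M_n),\\
Y_\tau&\le\Phi(M_n-x+1/n)\le M_n+1/(n+1).
\end{align*}
The left side of \eqref{spine} says that $Q_\tau\le n+1/M_n$, which is at most $2n_*$ for $n=n_*$. The right side with $n=n_*-1$ gives $Q_\tau\ge n_*/3$, because $M_{n_*-1}\le2/n_*$.
\end{proof}

The right side of \eqref{spine} appears, in essence, within the proofs of \cite[Lemma 7]{DJW07} and \cite[Lemma 3]{SZ}. The two-sided form is a discrete analogue of the classical estimate for the characteristic function of a Krein string, see \cite{KW}. Lemma \ref{l:K} gives $\phi_n(x|\B_n|)\le M_n\le x|\bar\B_n|$, and inserting this in \eqref{spine} returns the ball and hull bounds of \cite[Theorem 1]{SZ}. All the loss in those bounds comes from this substitution, so we work with $M_n$ itself.

\subsection{Independent and identically distributed outgrowths}

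From now on the $\A^i$ are i.i.d.\ copies of a random finite tree $\A$. Put
\begin{equation}
g_x(R)=\avg{1-e^{-RK_\A(x)}},\qquad \Psi(s)=\avg{1-e^{-s(1+|\A|)}}.
\end{equation}
The function $R\mapsto Rg_x(R)$ increases continuously and strictly from $0$ to $\infty$. Thus \eqref{Rintro} has a unique solution $\R=\R(x)$, and $\R>1$. By Lemma \ref{l:K},
\begin{equation}\label{gPsi}
g_x(R)\le\Psi(xR).
\end{equation}
We state three theorems and prove them in turn below.

\begin{theorem}\label{thm:main}
The following hold for any law of $\A$.
\begin{enumerate}
\item[(i)] For all $x\in(0,1)$, $\lambda\ge1$ and $\epsilon>0$,
\begin{equation}\label{tails}
\nu(Q>3\lambda\R)\le e^{1-\lambda},\qquad\nu(Q<\epsilon\R)\le4\epsilon,\qquad\tfrac18\R\le\avg{Q}\le6\R .
\end{equation}
\item[(ii)] There is an absolute constant $C$ such that, for each $\delta>0$, almost surely for all small $x$,
\begin{equation}
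\R(x)\,(\log1/x)^{-1-\delta}\le Q(x)\le C\,\R(x)\log\log(1/x).
\end{equation}
\item[(iii)] If $\theta=\lim_{x\to0}\log\R(x)/\log(1/x)$ exists, then almost surely
\begin{equation}
d_s=d_S=2-2\theta .
\end{equation}
Otherwise $d_S$ does not exist and, almost surely, neither does $d_s$. If $\theta>0$, then $\avg{p(2t)}$ and, almost surely, $p(2t)$ are equal to $t^{-d_s/2+o(1)}$.
\end{enumerate}
\end{theorem}

The next theorem says exactly how much the tail exponents of the size and the height reveal about $d_s$.

\begin{theorem}\label{thm:range}
Let $\alpha\in(0,1)$, $\beta\in[\alpha,1]$ and $d(\alpha,\beta)=2-\alpha(1+\beta)/(\alpha+\beta)$. Suppose that
\begin{equation}\label{exphyp}
\nu(|\A|>m)=m^{-\alpha+o(1)},\qquad\nu(h(\A)\ge n)\le n^{-\beta+o(1)}.
\end{equation}
Then almost surely all limit points of $2+2\log Q(x)/\log x$ as $x\to0$ lie in $[d(\alpha,\beta),2/(1+\alpha)]$. Conversely, each point of this interval is the spectral dimension of an ensemble satisfying \eqref{exphyp}.
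\end{theorem}

Since $h(\A)\le|\A|$, the choice $\beta=\alpha$ is always allowed. The size exponent alone therefore forces $d_s\ge(3-\alpha)/2$, which is the annealed value found for combs in \cite{DJW06}.

For the third theorem define $\omega=\omega(x)$ by $\omega\Psi(\omega)=x$. The first condition in \eqref{SZhyp} is equivalent to $\Psi(s)\sim s^\alpha l(s)$. It implies that $\omega$ varies regularly at zero with index $1/(1+\alpha)$ \cite[Theorem 1.5.12]{BGT}.

\begin{theorem}\label{thm:lil}
Assume \eqref{SZhyp}.
\begin{enumerate}
\item[(i)] For every $k>0$, $\avg{p(2t)^k}\asymp\omega(1/t)^k$.
\item[(ii)] With $L_t=\log\log t$, almost surely
\begin{equation}
c\le\limsup_{t\to\infty}\frac{L_t\,p(2t)}{\omega(L_t^2/t)}\le C .
\end{equation}
\item[(iii)] For every $a>1/\alpha$, almost surely $p(2t)\ge\omega(1/t)(\log t)^{-a}$ for all large $t$.
\end{enumerate}
\end{theorem}

When $l$ has a positive finite limit, $\omega(x)\asymp x^{1/(1+\alpha)}$ and part (ii) gives \eqref{lilintro}.

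\subsubsection{Proof of Theorem \ref{thm:main}}

By independence and \eqref{Rintro}, $\avg{e^{-\R M_n}}=(1-1/\R)^n$. Markov's inequality gives
\begin{equation}\label{chernoff}
\nu(M_n\le u/\R)\le e^{u-n/\R},\qquad u>0.
\end{equation}
Take $u=1$ and $n=\lceil\lambda\R\rceil\le2\lambda\R$. If $M_n>1/\R$, then $Q\le n+\R\le3\lambda\R$ by \eqref{spine}. This proves the first bound in \eqref{tails}.

Next let $R>0$ and $n=\lfloor R\rfloor$. If $M_n\le1/R$, then $Q\ge R/2$ by \eqref{spine}. Since $1-e^{-u}$ is subadditive and exceeds $1/2$ for $u\ge1$,
\begin{equation}\label{lowertail}
\nu(Q<R/2)\le\nu(RM_n>1)\le2\avg{1-e^{-RM_n}}\le2Rg_x(R).
\end{equation}
For $\epsilon\le1/2$ take $R=2\epsilon\R$ and use $g_x(R)\le1/\R$. This proves the second bound, which is trivial for larger $\epsilon$. Integrating the two tail bounds gives
\[
\frac18=\int_0^{1/4}(1-4\epsilon)\,d\epsilon\le\frac{\avg Q}{\R}\le3\Big(1+\int_1^\infty e^{1-\lambda}d\lambda\Big)=6 .
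\]

For (ii), apply \eqref{tails} at $x=2^{-k}$ with $\lambda=2\log k$ and $\epsilon=k^{-1-\delta/2}$, and use the Borel--Cantelli lemma. By \eqref{mono}, $Q$ and $\avg Q$ vary by at most a factor $2$ on $[2^{-k-1},2^{-k}]$. Hence $\R$ varies there by at most an absolute factor, and the bounds extend to all small $x$. Part (iii) follows from (i), (ii) and Lemma \ref{l:tauber}. \qed

\subsubsection{Proof of Theorem \ref{thm:range}}

By Theorem \ref{thm:main}(ii) it suffices to estimate $\R$. For $0<a<\alpha$ we have $\Psi(s)\le s^a\avg{(1+|\A|)^a}=Cs^a$. Thus $1\le C\R(x\R)^a$ by \eqref{gPsi}, that is, $\R\ge cx^{-a/(1+a)}$. Letting $a\to\alpha$ gives the upper end of the interval.

For the lower end fix $\epsilon>0$ and put
\[
m=x^{-\beta/(\alpha+\beta)},\qquad n=x^{-\alpha/(\alpha+\beta)-\epsilon}.
\]
Since $n^{-\beta}=m^{-\alpha}x^{\epsilon\beta}$, the event $\{|\A|>m,\ h(\A)<n\}$ has probability $\pi=m^{-\alpha+o(1)}$. On this event $K_\A\ge1/(2n)$, by Lemma \ref{l:K} and $xm\ge1/n$. Let $R=2\sqrt{n/\pi}$. As $\beta\le1$ we have $n\pi\to\infty$, so $R\le n$ for small $x$. Using $1-e^{-u}\ge u/2$ on $[0,1]$ we get $Rg_x(R)\ge R^2\pi/(4n)=1$. Therefore
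\[
\R\le R=x^{-\frac{\alpha(1+\beta)}{2(\alpha+\beta)}-\frac\epsilon2+o(1)},
\]
and $\epsilon\to0$ gives the lower end.

For the converse fix $b\in[\beta,1]$, and let $\nu(|\A|\ge m)=m^{-\alpha}$ for integers $m\ge1$. Given $|\A|=m$, let $\A$ be a path of $\ell=\lceil m^{\alpha/b}\rceil\le m$ edges starting at the root, with $m-\ell$ pendant edges at its far end. Then $\nu(h(\A)\ge n)\le Cn^{-b}$. Hence \eqref{exphyp} holds, and by the above all limit points are at least $d(\alpha,b)$.

Iterating the second inequality of \eqref{Phi} along the path, as in the proof of Proposition \ref{p:spine}, gives $K_\A\le1/j+jx$ for $1\le j\le\ell$. Put $m_*=x^{-b/(\alpha+b)}$, so that $m_*^{-\alpha/b}=xm_*$. If $m\ge m_*$, the choice $j=\lceil m_*^{\alpha/b}\rceil$ yields $K_\A\le3xm_*$. If $m<m_*$, then $K_\A\le2xm$ by Lemma \ref{l:K}. Consequently
\[
\R^{-2}\le\avg{K_\A}\le3x\avg{\min\{|\A|,m_*\}}\le Cxm_*^{1-\alpha}=Cx^{\alpha(1+b)/(\alpha+b)} .
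\]
It follows that $d_s=d(\alpha,b)$. As $b$ runs through $[\beta,1]$ this covers the interval. \qed

\subsubsection{Proof of Theorem \ref{thm:lil}}

Put $\Rb(x)=\omega(x)/x=1/\Psi(\omega(x))$. This function varies regularly at zero with index $-\theta$, where $\theta=\alpha/(1+\alpha)$. We first show that
\begin{equation}\label{RRb}
\Rb\le\R\le(c_0+3)\Rb .
\end{equation}
The left inequality follows from \eqref{gPsi}. On the event $\{h(\A)\le R\}$, Lemma \ref{l:K} and the bound $1-e^{-u/2}\ge u/3$ on $[0,1]$ give
\[
1-e^{-RK_\A}\ge\tfrac13\min\{xR(1+|\A|),1\}\ge\tfrac13\big(1-e^{-xR(1+|\A|)}\big).
\]
Hence $Rg_x(R)\ge\frac13(R\Psi(xR)-c_0)$. This is at least $1$ for $R=(c_0+3)\Rb$, which proves \eqref{RRb}.

\medskip\noindent\emph{Part (i).}
The upper bound follows from \eqref{tauber}, \eqref{RRb} and the exponential tail in \eqref{tails}. For the lower bound let $y=\delta/t$. By \eqref{tails} and Markov's inequality, with probability at least $1/4$ both $Q(y)\ge\R(y)/8$ and $Q(1/t)\le24\R(1/t)$. Now $\Rb(y)\sim\delta^{-\theta}\Rb(1/t)$. So for a small fixed $\delta$ and large $t$, \eqref{tauber} gives $p(2t)\ge y\Rb(1/t)=\delta\,\omega(1/t)$ on this event.

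\medskip\noindent\emph{Part (ii).}
Write $L=\log\log(1/x)$ and $U(x)=L\,\Rb(L^2x)$. Then $U$ also varies regularly with index $-\theta$, and $U(1/t)/t=\omega(L_t^2/t)/L_t$.

Let $x$ be small, $R=\R(L^2x)$ and $n=\lceil3LR\rceil$. By \eqref{chernoff} at the point $L^2x$, we have $M_n(L^2x)>L/R$ except on an event of probability at most $e^{-2L}=(\log1/x)^{-2}$. In that case $M_n(x)\ge1/(LR)$ by \eqref{mono}, so that $Q(x)\le n+LR\le5LR$. The exceptional probabilities are summable along $x=2^{-k}$. Using \eqref{mono} and \eqref{RRb}, we conclude that almost surely
\begin{equation}\label{Qup}
Q(x)\le CU(x)\qquad\text{for all small }x .
\end{equation}
Together with \eqref{tauber} this proves the upper bound.

For the lower bound we look for unusually small hulls, following the approach of Fristedt and Pruitt to lower functions of increasing random walks \cite{FP}. For large $k$ put
\[
x_k=e^{-k^2},\quad \lambda_k=2\log k,\quad R_k=\Rb(\lambda_k^2x_k),\quad\omega_k=\lambda_k^2x_kR_k,\quad n_k=\lfloor \lambda_kR_k/4\rfloor .
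\]
Then $U(x_k)=\lambda_kR_k$ and $\Psi(\omega_k)=1/R_k$. By Potter's bounds $n_{k-1}/R_k\le e^{-ck}$, and in particular $n_k$ is eventually increasing. Since $R_k\ge2$,
\[
\avg{e^{-\omega_k|\bar\B_{n_k}|}}=(1-1/R_k)^{n_k}\ge e^{-\lambda_k/2}=1/k,
\]
and therefore $\nu(\omega_k|\bar\B_{n_k}|\le \lambda_k)\ge1/k-1/k^2$. The larger events $\{\omega_k(|\bar\B_{n_k}|-|\bar\B_{n_{k-1}}|)\le \lambda_k\}$ are independent, so almost surely infinitely many of them occur. On the other hand, arguing as in \eqref{lowertail}, $\nu(\omega_k|\bar\B_{n_{k-1}}|>1)\le2n_{k-1}/R_k$, which is summable. Thus almost surely $\omega_k|\bar\B_{n_k}|\le2\lambda_k$ for infinitely many $k$. For these $k$, \eqref{spine} and Lemma \ref{l:K} give
\[
\frac1{Q(x_k)}\le\frac1{n_k+1}+x_k|\bar\B_{n_k}|\le\frac{6}{U(x_k)} .
\]
Apply \eqref{tauber} with $y=x_k$ and $t=\lfloor\delta/x_k\rfloor$. We have $U(1/t)\sim\delta^\theta U(x_k)$. For a small non-random $\delta$, \eqref{Qup} then shows that $eQ(1/t)\le U(x_k)/12$ for large $k$. Hence $p(2t)\ge x_kU(x_k)/12\ge cU(1/t)/t$ for infinitely many $t$.

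\medskip\noindent\emph{Part (iii).}
Let $\alpha'<\alpha$ and $\epsilon\le1$. By \eqref{lowertail}, \eqref{gPsi} and Potter's bounds, for small $x$,
\[
\nu(Q<\epsilon\Rb/2)\le2\epsilon\,\Psi(\epsilon\omega)/\Psi(\omega)\le4\epsilon^{1+\alpha'} .
\]
The dyadic argument used for Theorem \ref{thm:main}(ii) now gives, almost surely,
\[
Q(x)\ge\Rb(x)(\log1/x)^{-1/(1+\alpha)-o(1)}.
\]
Take $y=t^{-1}(\log t)^{-a}$. By Potter's bounds $Q(y)\ge\Rb(1/t)(\log t)^{(a\alpha-1)/(1+\alpha)-o(1)}$, whereas $Q(1/t)\le C\Rb(1/t)\log\log t$. Since $a\alpha>1$, \eqref{tauber} yields $p(2t)\ge y\Rb(1/t)$ for large $t$, which is the claim. \qed

\section{Critical Galton--Watson trees}\label{s:gw}

\subsection{The model}

Let $\mu$ be an offspring distribution with mean one and $\mu(1)<1$, and let $f$ be its generating function. A \emph{planted Galton--Watson tree} is the family tree of the branching process, with an extra root edge below the ancestor. The tree conditioned to survive \cite{Kesten} is the element of $\Gamma_S^\infty$ with i.i.d.\ outgrowths, each made of $N$ independent planted Galton--Watson trees, where
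\begin{equation}
\nu(N=k-1)=k\mu(k),\qquad\avg{z^N}=f'(z).
\end{equation}
It is also the local limit of the size conditioned trees \cite{Janson}. Put
\begin{equation}
\psi(q)=1-f'(1-q)\quad\text{for }0\le q\le1,
\end{equation}
and $\psi(q)=\psi(1)$ for $q>1$. This function is concave and non-decreasing, and vanishes only at zero.

\subsection{Dimensions and return probabilities}

\begin{theorem}\label{thm:gw}
Let $\rho=\rho(x)$ be the positive solution of
\begin{equation}\label{rho}
x\rho^2+\rho\,\psi(x\rho^2)=1 .
\end{equation}
There are absolute constants $c,C$ such that $c\rho\le\R\le C\rho$, and hence $\frac c8\rho\le\avg Q\le6C\rho$, for every critical $\mu$ and every $x\in(0,1)$. The spectral dimension exists if and only if the limit $b=\lim_{q\to0}\log\psi(q)/\log q$ exists. In that case almost surely
\begin{equation}
d_s=d_S=\frac{2(1+b)}{1+2b}.
\end{equation}
\end{theorem}

The proof is given in the next subsection. The value of $d_s$ was known \cite{CK} when
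\begin{equation}\label{stable}
f(z)=z+(1-z)^{1+b}\,l_1(1-z),\qquad b\in(0,1],\quad l_1\text{ slowly varying at zero},
\end{equation}
that is, when $\mu$ is attracted to a stable law of index $1+b$. Theorem \ref{thm:gw} needs no regularity, and it includes the stable index $1$.

\begin{example}
Let $\mu(k)\sim c\,k^{-2}(\log k)^{-1-\delta}$ with $\delta>0$. Then $\nu(N\ge n)\sim(c/\delta)(\log n)^{-\delta}$, and Karamata's Tauberian theorem gives $\psi(q)\asymp(\log1/q)^{-\delta}$. Hence $d_s=2$ and
\[
\avg{Q(x)}\asymp(\log1/x)^{\delta}.
\]
\end{example}

Under \eqref{stable} we obtain the following more precise statement.

\begin{corollary}\label{c:stable}
If \eqref{stable} holds, then Theorem \ref{thm:lil} applies with $\alpha=b/(1+b)$. In particular $\avg{p(2t)}\asymp\omega(1/t)$. If $\mu$ has finite variance, then almost surely
\begin{equation}\label{lilgw}
0<\limsup_{t\to\infty}\frac{t^{2/3}\,p(2t)}{(\log\log t)^{1/3}}<\infty .
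\end{equation}
\end{corollary}

\begin{proof}
We check \eqref{SZhyp} as in \cite[Section 3]{SZ}. The monotone density theorem gives $\psi(q)\sim(1+b)q^bl_1(q)$. Let $T$ be a planted Galton--Watson tree. By Slack \cite[Lemma 2]{Slack}, $q_n=\nu(h(T)\ge n)$ satisfies $q_n^bl_1(q_n)\sim1/(bn)$. So $\nu(h(\A)\ge n)=\psi(q_n)\le C/n$.

The function $w(s)=1-\avg{e^{-s|T|}}$ solves $1-w=e^{-s}f(1-w)$, whence $w^{1+b}l_1(w)\sim s$. Therefore $\Psi(s)=1-e^{-s}(1-\psi(w(s)))$ varies regularly with index $b/(1+b)$. For finite variance, $b=1$ and $l_1$ has a positive finite limit, so $\omega(x)\asymp x^{2/3}$.
\end{proof}

Croydon and Kumagai \cite[Theorem 1.2]{CK} found the order of $\avg{p(2t)^k}$ for $k<b/(1+b)$. They left open the case $k=1$, which was known for finite variance \cite{FK}. Their almost sure upper bound \cite[Theorem 1.3]{CK} carries a power of $\log t$. For binomial offspring and the continuous time walk, Barlow and Kumagai \cite[Theorem 1.2]{BK} proved an upper bound with $(\log\log t)^3$, to be compared with the exact power $1/3$ in \eqref{lilgw}.

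\subsection{Proof of Theorem \ref{thm:gw}}

Fix $x$. Let $Y=Y_T$ for a planted Galton--Watson tree $T$, and let $W=1/Q_\tau$ for an independent tree $\tau$ conditioned to survive. By \eqref{rec},
\[
Y=\Phi(S),\quad S=Y_1+\dots+Y_\xi,\qquad W=\Phi(V),\quad V=Y'_1+\dots+Y'_N+W'.
\]
Here $\xi$ has law $\mu$, the $Y_j,Y_j'$ are copies of $Y$, $W'$ is a copy of $W$, and all of these are independent of each other and of $N$. Two exact identities take the place of asymptotic assumptions on $f$. They rest on exchangeability of siblings, which is used in a similar way for conductances of supercritical trees in \cite{LPP}.

\begin{lemma}\label{l:id}
With $\Delta=x+S+V+SV$,
\begin{equation}\label{id}
\avg{YS}=x\qquad\text{and}\qquad\avg{\frac{SV}{\Delta}}=x\avg{\frac1\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
Criticality gives $\avg S=\avg Y\le1$. Taking expectations in $Y(1+S)=x+S$ proves the first identity. By exchangeability and the definition of $N$,
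\[
\avg{\frac S{S+W}}=\sum_{k\ge1}k\mu(k)\avg{\frac{Y_1}{Y_1+(Y_2+\dots+Y_k+W)}}=\avg{\frac Y{Y+V}} .
\]
Since $S+W=\Delta/(1+V)$ and $Y+V=\Delta/(1+S)$, this reads $\avg{(S+SV)/\Delta}=\avg{(x+S)/\Delta}$. Subtracting $\avg{S/\Delta}\le1$ proves the second identity.
\end{proof}

We need two simple bounds. Since $K_\A\ge x$, we have $1\ge\R(1-e^{-x\R})\ge\frac12\min\{\R,x\R^2\}$. Also $Y^2\le Y(x+S)\le x+YS$. Hence
\begin{equation}\label{apriori}
x\R^2\le4,\qquad\avg{Y^2}\le2x .
\end{equation}
Put $u(R)=\avg{1-e^{-RY}}$. We claim that
\begin{equation}\label{uclaim}
192^{-2}\,x\R^2\le u(\R)\le588\,x\R^2 .
\end{equation}

For the upper bound let $v=1/(12\R)<1$. Since $V\ge W'$ and $\avg Q\le6\R$, we have $\nu(V\ge v)\ge1/2$ and $\avg{1/\Delta}\le6\R$. If $V\ge v$ and $S>0$, then $V\ge W'\ge x$ gives
\[
\frac\Delta{SV}\le\frac2S+\frac1V+1\le\frac4{\min\{S,v\}} .
\]
As $S$ and $V$ are independent, \eqref{id} yields $\frac18\avg{\min\{S,v\}}\le6x\R$. Using $Y\le x+S$ and $\R>1$,
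\[
u(\R)\le12\R\avg{\min\{Y,v\}}\le12\R\,(x+48x\R)\le588\,x\R^2 .
\]

For the lower bound note that $SV/\Delta\le S/(1+S)\le Y$. By \eqref{id}, $x\avg{1/\Delta}\le\avg Y$. Since $V/(1+V)\le W$,
\[
\frac1{Y+W}\le\frac{1+V}{Y+V}=\frac{(1+S)(1+V)}{\Delta}\le1+\frac1\Delta .
\]
Together with $Y\ge x$ this gives $x\avg{1/(Y+W)}\le2\avg Y$. The independent events $\{Y\le4/\R\}$ and $\{W\le8/\R\}$ each have probability at least $1/2$, by \eqref{apriori} and \eqref{tails} respectively. So $\avg{1/(Y+W)}\ge\R/48$ and $\avg Y\ge x\R/96$. With $R=\R/192$,
\[
u(\R)\ge u(R)\ge R\avg Y-\tfrac12R^2\avg{Y^2}\ge192^{-2}\,x\R^2,
\]
which completes the proof of \eqref{uclaim}.

The generating function of $N$ is $f'$, so \eqref{Rintro} reads
\[
1/\R=1-e^{-x\R}\big(1-\psi(u(\R))\big).
\]
The right side lies between $\max\{1-e^{-x\R},\psi(u(\R))\}$ and $x\R+\psi(u(\R))$. We have $x\R\le4$ by \eqref{apriori}, and $\psi(\lambda q)\le\lambda\psi(q)$ for $\lambda\ge1$ by concavity. It thus follows from \eqref{uclaim} that $F(\R)$ lies between two positive absolute constants, where $F(R)=xR^2+R\psi(xR^2)$. Since $F(R)/R$ is increasing and $F(\rho)=1$, the same is true of $\R/\rho$.

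Finally put $q=x\rho^2\in(0,1)$. By \eqref{rho}, $\rho=(1-q)/\psi(q)$ and $x=q\psi(q)^2/(1-q)^2$. Thus $q$ decreases continuously to zero with $x$, and
\[
\frac{\log\rho}{\log(1/x)}=\frac{b(q)}{1+2b(q)}+o(1),\qquad b(q)=\frac{\log\psi(q)}{\log q}.
\]
Here $b(q)$ stays bounded as $q\to0$, because $q\psi(1)\le\psi(q)\le1$. The statement about $d_s$ now follows from Theorem \ref{thm:main}(iii). \qed

\section{The attachment and grafting model}\label{s:ag}

\subsection{The model}

The attachment and grafting (ag) model was introduced by Stef\'ansson \cite{St}. It has parameters $\alpha$ and $\gamma\in[0,1]$ and a maximal degree $D\in\{3,4,\dots,\infty\}$. We take $0<\alpha<1$: for $\alpha=1$ the limit tree is the bare spine, and for $\alpha=0$ the ensemble with a unique spine is not defined. Put $\eta=-(1-\alpha)/(D-2)$ if $D<\infty$ and $\eta=1-\gamma$ if $D=\infty$, so that $|\eta|\le1$.

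A \emph{leaf} is a non-root vertex of degree one. Edges ending in a leaf have weight $1-\eta$, other edges have weight $\alpha$, and a vertex of degree $k\ge2$ has weight $1-\alpha+\eta(k-2)$. In each step an edge or a vertex is drawn with probability proportional to its weight. An edge which is drawn is subdivided, and a vertex which is drawn receives a new pendant edge. A planted tree with $n$ edges has total weight $n-\eta$. Let $\nu_n$ be the law of the tree with $n$ edges grown from a single edge.

By \cite[Theorem 4.1]{St}, the $\nu_n$ converge to a measure on $\Gamma_S^\infty$ with i.i.d.\ outgrowths. Write $(a)_n=a(a+1)\cdots(a+n-1)$. The probability that $\A$ has the branches $T_1,\dots,T_j$, with $n_i=|T_i|$, $m=\sum n_i$ and $j\ge0$, is
\begin{equation}\label{aglaw}
\frac{\alpha}{(m+1)\,j!}\prod_{i=0}^{j-1}(1-\alpha+i\eta)\prod_{i=1}^j\frac{(1-\eta)_{n_i-1}}{n_i!}\,\nu_{n_i}(T_i).
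\end{equation}
It is shown in \cite[Section 4.3]{SZ} that $\avg{z^{1+|\A|}}=1-(1-z)^\alpha$. Thus $\Psi(s)\sim s^\alpha$ and
\begin{equation}\label{pim}
\pi_m:=\nu(|\A|=m)=\frac{\alpha\,(1-\alpha)_m}{(m+1)!}\sim\frac{\alpha}{\Gamma(1-\alpha)}\,m^{-1-\alpha}.
\end{equation}

\subsection{Growing a single outgrowth}

Let $F_0$ consist of a root $o$ alone. Grow $F_1,F_2,\dots$ by the rule above, except that $o$ has weight $1-\alpha+\eta j$ when it has $j$ children. Then $F_m$ has $m$ edges and total weight $m+1-\alpha$. Its branch sizes follow the two-parameter Chinese restaurant process \cite{Pitman}.

\begin{lemma}\label{l:crp}
Given $|\A|=m$, the outgrowth $\A$ has the law of $F_m$ with its branches listed in uniformly random order.
\end{lemma}

\begin{proof}
Partition the steps $1,\dots,m$ according to the branch which they create or enlarge. By multiplying the transition probabilities, a given partition with block sizes $n_1,\dots,n_j$ has probability
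\[
\frac1{(1-\alpha)_m}\prod_{i=0}^{j-1}(1-\alpha+i\eta)\prod_{i=1}^j(1-\eta)_{n_i-1}.
\]
Given the partition, the branches are independent with laws $\nu_{n_i}$. There are $m!/\prod_in_i!$ ordered partitions with these sizes, and each order of the blocks has probability $1/j!$. Multiplying these factors and $\pi_m$ gives \eqref{aglaw}.
\end{proof}

\subsection{Dimensions}

\begin{theorem}\label{thm:ag}
For all $\alpha\in(0,1)$, $\gamma$ and $D$ the following hold.
\begin{enumerate}
\item[(i)] The limit $c_*=\lim_{n\to\infty}n\,\nu(h(\A)\ge n)$ exists and is finite.
\item[(ii)] Almost surely $d_h=1/\alpha$, $d_s=2/(1+\alpha)$ and $p(2t)=t^{-1/(1+\alpha)+o(1)}$, and \eqref{lilintro} holds. Moreover $\avg{p(2t)}\asymp t^{-1/(1+\alpha)}$.
\item[(iii)] One has $c_*\ge(1-\eta)(1-\alpha)/\alpha$. For $\alpha\ge1/2$ one has $c_*\le C(1-\alpha)$ with an absolute constant $C$.
\end{enumerate}
\end{theorem}

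Part (i) proves the conjecture of \cite{SZ}. The values of $d_h$ and $d_s$ were known for $D=3$, $\alpha\ge1/2$ and for $D=\infty$, $\gamma=0$ \cite{SZ,St}. Part (iii) shows that the expected equality $c_*=1/\alpha$ fails in both directions. For all $D$ and $\gamma$ we have $c_*<1/\alpha$ when $\alpha$ is close to $1$. For $D=3$ we have $\alpha c_*\ge(2-\alpha)(1-\alpha)>1$ when $\alpha<(3-\sqrt5)/2$.

The proof uses the following lemma, in which $\|\cdot\|_k$ is the $L^k$ norm.

\begin{lemma}\label{l:height}
The sequence $N^{-\alpha}h(F_N)$ converges in $L^k$, for every $1\le k<\infty$, to a random variable $H$ with $\avg H\ge(1-\eta)\Gamma(2-\alpha)/\alpha$. For $\alpha\ge1/2$, $\avg H$ is bounded by an absolute constant.
\end{lemma}

Scaling limits and moment bounds of this type were obtained for general Markov branching trees by Haas and Miermont \cite{HM}, under a hypothesis on the split distributions. We give a direct proof in the next subsection, which covers all parameters and supplies the uniformity needed for part (iii).

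\begin{proof}[Proof of Theorem \ref{thm:ag}]
For $y>0$ write $m=\lceil yn^{1/\alpha}\rceil$. By Lemma \ref{l:crp},
\[
n\,\nu(h(\A)\ge n)=\int_0^\infty n^{1+1/\alpha}\,\pi_m\,\nu(h(F_m)\ge n)\,dy .
\]
Fix $k\ge2/\alpha$ and put $y'=mn^{-1/\alpha}\ge y$. By \eqref{pim}, Lemma \ref{l:height} and Markov's inequality, the integrand is at most
\[
C\,(y')^{-1-\alpha}\min\{1,(y')^{\alpha k}\}\le C\min\{1,y^{-1-\alpha}\}.
\]
Moreover $\nu(h(F_m)\ge n)\to\nu(H\ge y^{-\alpha})$ for all but countably many $y$. Dominated convergence and the substitution $z=y^{-\alpha}$ give
\begin{equation}\label{cstar}
c_*=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty y^{-1-\alpha}\,\nu(H\ge y^{-\alpha})\,dy=\frac{\avg H}{\Gamma(1-\alpha)} .
\end{equation}
This proves (i). Thus \eqref{SZhyp} holds, and (ii) follows from Theorem \ref{thm:lil} and, for $d_h$ and $d_s$, from \cite[Theorem 5]{SZ}. Part (iii) follows from \eqref{cstar} and Lemma \ref{l:height}, because $(1-\alpha)\Gamma(1-\alpha)=\Gamma(2-\alpha)\ge1/2$.
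\end{proof}

\subsection{Proof of Lemma \ref{l:height}}

We first follow one path, and then add up the height contributed by the vertices born in successive dyadic time intervals. The second step is a familiar device for line-breaking constructions, see \cite{Aldous,CH}.

Let $\mathcal V_n$ be the vertex set of $F_n$, so that $\mathcal V_n\subset\mathcal V_{n+1}$, and let $\mathcal F_n$ be the history up to step $n$. The growth preserves ancestry, and it does not change whether a given vertex is a leaf. Below, $k$ is a positive integer and $C$ depends only on $k$ and on a positive lower bound for $\alpha$.

\medskip\noindent\emph{One path.}
Let $j\ge1$, let $u$ be a strict ancestor of $v$ in $F_j$, and let $d_n(u,v)$ be their distance in $F_n$ for $n\ge j$. Write $\alpha w_n$ for the total weight of the edges between them. Then $w_n\ge0$, and $w_n-d_n(u,v)$ is independent of $n$ and at most $2/\alpha$ in absolute value. In step $n+1$, $w_n$ increases by one with probability $\alpha w_n/(n+1-\alpha)$ and is otherwise unchanged. Since $w\,[(w+1)_k-(w)_k]=k\,(w)_k$,
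\begin{equation}\label{urn}
\avg{(w_{n+1})_k\mid\mathcal F_n}=\Big(1+\frac{\alpha k}{n+1-\alpha}\Big)(w_n)_k .
\end{equation}
The product of these factors over $j\le n<N$ is at most $(eN/j)^{\alpha k}$. Hence
\begin{equation}\label{path}
\avg{d_N(u,v)^k\mid\mathcal F_j}\le C\,(d_j(u,v)+1)^k\,(N/j)^{\alpha k},\qquad N\ge j,
\end{equation}
which holds trivially for $u=v$ as well. For $k=1$ the product is asymptotic to a positive multiple of $N^\alpha$. The martingale convergence theorem then shows that $N^{-\alpha}d_N(u,v)$ converges almost surely.

\medskip\noindent\emph{One dyadic interval.}
Fix $m\ge1$. For $n\ge m$ and $v\in\mathcal V_n$, let $\delta_n(v)$ be the distance in $F_n$ from $v$ to the subtree spanned by $\mathcal V_m$. It is the distance from $v$ to an ancestor, possibly $v$ itself, and this ancestor does not change with $n$. Put
\[
\Sigma_n=\sum_{v\in\mathcal V_n}(\delta_n(v)+1)^k,\qquad\text{so that }\Sigma_m=m+1 .
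\]
In step $n+1$, $\delta_n(v)$ increases by one with probability at most $(\delta_n(v)+2)/n$. The corresponding term then grows by at most $k(\delta_n(v)+2)^{k-1}$. So the existing vertices contribute at most $k2^k\Sigma_n/n$ to the expected increment of $\Sigma_n$.

The new vertex is either attached to some $v$ or placed on the edge from some $v$ to its parent. Its term is then at most $2^k(\delta_n(v)+1)^k$. If $v$ has $c(v)$ children, these two moves have total weight at most $2+c(v)$. A child is at least as far from the spanned subtree as its parent, so $\sum_vc(v)(\delta_n(v)+1)^k\le\Sigma_n$. The new vertex therefore contributes at most $3\cdot2^k\Sigma_n/n$. Altogether $\avg{\Sigma_{n+1}}\le(1+C/n)\avg{\Sigma_n}$, and thus
\begin{equation}\label{Sigma}
\avg{\Sigma_n}\le Cm\qquad\text{for }m\le n\le2m .
\end{equation}

\medskip\noindent\emph{Summing over intervals.}
For $m\le N$ let $h_N^m=\max_{v\in\mathcal V_m}d_N(o,v)$, so that $h_N^N=h(F_N)$. With $j=\min\{2m,N\}$ we have $0\le h_N^j-h_N^m\le\max_{v\in\mathcal V_j}\delta_N(v)$. By \eqref{path} and \eqref{Sigma},
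\[
\avg{(h_N^j-h_N^m)^k}\le\Big\langle\sum_{v\in\mathcal V_j}\delta_N(v)^k\Big\rangle\le C\,m\,(N/m)^{\alpha k}.
\]
Take $k\ge2/\alpha$. Then $\|h_N^j-h_N^m\|_k\le CN^\alpha m^{-\alpha/2}$. Summing this bound over $m,2m,4m,\dots$ gives
\begin{equation}\label{chain}
\|h(F_N)-h_N^m\|_k\le CN^\alpha m^{-\alpha/2},\qquad1\le m\le N .
\end{equation}
Since $\|h_N^1\|_k\le CN^\alpha$ by \eqref{path}, it follows that $\|h(F_N)\|_k\le CN^\alpha$. For $\alpha\ge1/2$ we may take $k=4$, and the constant is then absolute.

For fixed $m$, the sequence $N^{-\alpha}h_N^m$ converges almost surely by the first step. It is bounded in every $L^k$, so it converges in every $L^k$. By \eqref{chain}, $N^{-\alpha}h(F_N)$ is a Cauchy sequence in $L^k$, and we call its limit $H$.

Finally, the path from $o$ to the leaf of $F_1$ has $w_1=(1-\eta)/\alpha$. By \eqref{urn} with $k=1$,
\[
\avg{w_N}=\frac{1-\eta}\alpha\prod_{n=1}^{N-1}\frac{n+1}{n+1-\alpha}=\frac{1-\eta}\alpha\,\frac{\Gamma(2-\alpha)\,N!}{\Gamma(N+1-\alpha)} .
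\]
Since $h(F_N)\ge w_N-2/\alpha$, dividing by $N^\alpha$ and letting $N\to\infty$ gives the lower bound on $\avg H$. \qed

\section{Discussion}

For a tree with a unique infinite spine and i.i.d.\ outgrowths, Theorem \ref{thm:main} reduces the spectral dimension to one scalar equation for a single outgrowth. The height condition of \cite{SZ} guarantees that absorption may be replaced by volume in this equation, see \eqref{RRb}. Theorem \ref{thm:range} shows how far the answer can move when the condition is relaxed. For Galton--Watson trees, the identities of Lemma \ref{l:id} allow the equation to be solved without any information on heights.

Three questions are not settled here. First, Theorem \ref{thm:lil} identifies the upper envelope of $p(2t)$ but only bounds the lower one. The lower fluctuations are already of different orders for binomial and for stable offspring laws \cite{BK,CK}, so finer information on the outgrowths is likely to be needed. Second, when $d_s=2$, as in the example of Section \ref{s:gw}, our estimates determine the order of $\avg{Q}$, but Lemma \ref{l:tauber} does not give matching bounds on $p(2t)$. Third, \eqref{cstar} expresses $c_*$ through the mean rescaled height of a large outgrowth, and we do not have a closed form for it for general parameters.

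\end{document}
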